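\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\gp}{\mathcal{G}}
\newcommand{\pos}{\mathcal{P}}
\newcommand{\oo}{\mathcal{O}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{On positive semirings with one Krull monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Positive semiring, Krull monoid, $v$-noetherian monoid, complete integral closure, $\omega$-primality, transfer Krull monoid}

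\begin{abstract}
Bilakanti, Gotti, Kandasamy, and Polo recently proved that $\nn_0$ is the only positive semiring whose additive and multiplicative monoids are both Krull. We show that it is enough for either one of the two monoids to have a Krull complete integral closure, provided that every element of the other has finite $\omega$-primality. In particular, one Krull monoid and one $v$-noetherian monoid suffice, whereas two $v$-noetherian monoids do not. We also answer the two questions that these authors left open. Among other things, we construct a positive semiring different from $\nn_0$ that is additively factorial and multiplicatively half-factorial.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Baeth, Chapman, and Gotti conjectured in~\cite[Conjecture~7.7]{BCG21} that a positive semiring $S$ (a subsemiring of $\rr_{\ge 0}$ containing $0$ and $1$) must be $\nn_0$ if its additive monoid $(S,+)$ and its multiplicative monoid $S^\bullet\coloneqq S\setminus\{0\}$ are both factorial. Graia proved this in~\cite[Theorem~4.3]{oG26}, and his theorem has since been extended in two directions. Gotti, Graia, and Panse~\cite{GGP26} reached the same conclusion when both monoids are length-factorial, and Bilakanti, Gotti, Kandasamy, and Polo~\cite{BGKP26} reached it when both monoids are Krull.

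Call a monoid \emph{$\omega$-finite} if each of its elements has finite $\omega$-primality. Krull monoids are the completely integrally closed $v$-noetherian monoids, and $v$-noetherian monoids are $\omega$-finite. The strongest statement in~\cite[Section~5]{BGKP26} is that $S=\nn_0$ when $(S,+)$ is Krull and $S^\bullet$ is both root-closed and $\omega$-finite. It thus requires a closure condition on each of the two monoids, and this suggests the following question.

\begin{question}\label{ques:main}
How much of the Krull property must each monoid of a positive semiring $S$ retain in order to force $S=\nn_0$?
\end{question}

Our main result shows that the closure condition can be dropped from either monoid, and that the remaining Krull condition is needed only for a complete integral closure.

\begin{maintheorem}
Let $S$ be a positive semiring, and suppose that one of the monoids $(S,+)$ and $S^\bullet$ has a Krull complete integral closure. If the other monoid is $\omega$-finite, or also has a Krull complete integral closure, then $S=\nn_0$.
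\end{maintheorem}

The Main Theorem contains the three results on positive semirings quoted above, and its proof depends on none of them. It rests on the integer polynomials that are positive on $\rr_{\ge 0}$. In Section~\ref{sec:omega}, we see that no $\omega$-finite submonoid of $(\rr_{\ge 0},+)$ contains the values of all these polynomials at a positive noninteger. The next two sections show that the hypotheses of the Main Theorem produce such values.

In Section~\ref{sec:additive}, we prove that if $(S,+)$ is Krull then $1+s$ has infinite multiplicative $\omega$-primality for \emph{every} $s\in S\setminus\nn_0$. This remains true for additively reduced semidomains. As in~\cite[Lemma~3.2]{oG26} and~\cite[Proposition~3.1]{BGKP26}, we test divisibility on powers of a sum having a large integer summand. The new ingredient is a theorem of P\'olya. Section~\ref{sec:multiplicative} makes no additive assumption. There we prove that a positive semiring with Krull multiplicative monoid is closed under evaluation of all the above polynomials (Theorem~\ref{thm:positivstellensatz}), and we deduce the Main Theorem.

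Section~\ref{sec:algebraic} concerns algebraic elements. We show that $S$ contains no algebraic number outside $\nn_0$ if $(S,+)$ is transfer Krull and $S^\bullet$ is Krull, which answers a question in~\cite[Section~6.1]{BGKP26}. We also list all positive semirings that are additively Krull and multiplicatively root-closed.

In Section~\ref{sec:hypotheses}, we test the limits of the Main Theorem. We exhibit a positive semiring different from $\nn_0$ with two $v$-noetherian monoids. We then show that the multiplicative monoid of an additively free positive semiring can have a transfer homomorphism onto any prescribed nontrivial countable reduced monoid. This gives a negative answer to~\cite[Question~6.6]{BGKP26}, which asks whether $S=\nn_0$ when $(S,+)$ is Krull and $S^\bullet$ is transfer Krull. As a result, we can decide for every pair of the properties in the following table whether it forces $S=\nn_0$ (Corollary~\ref{cor:table}). Rows refer to $(S,+)$, columns refer to $S^\bullet$, and c.i.c.\ stands for completely integrally closed.

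\begin{center}
\begin{tabular}{lcccc}
\toprule
 & Krull & $v$-noetherian & c.i.c. & transfer Krull\\
\midrule
Krull & yes & yes & no & no\\
$v$-noetherian & yes & no & no & no\\
c.i.c. & no & no & no & no\\
transfer Krull & no & no & no & no\\
\bottomrule
\end{tabular}
\end{center}

\section{Background}
\label{sec:background}

We write $\nn$ for the set of positive integers and $\nn_0$ for $\nn\cup\{0\}$. The finitely supported vectors indexed by a set $P$ form the group $\zz^{(P)}$, which is ordered coordinatewise and has positive cone $\nn_0^{(P)}$.

\subsection{Krull monoids and related classes}

All monoids are commutative and cancellative; our references are~\cite{GHK06,GZ20}. Let $M$ be a multiplicatively written monoid with Grothendieck group $\gp(M)$ and unit group $M^\times$. It is \emph{reduced} if $M^\times=\{1\}$, and \emph{root-closed} if it contains each element of $\gp(M)$ having a positive power in $M$. Its \emph{complete integral closure} is
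\[
    \widehat M\coloneqq\{x\in\gp(M):\text{there is } c\in M\text{ with } cx^n\in M\text{ for all }n\in\nn_0\},
\]
and $M$ is \emph{completely integrally closed} if $\widehat M=M$. A nonempty ideal of $M$ is \emph{divisorial} if it is an intersection of sets $M\cap zM$ with $z\in\gp(M)$. The monoid is \emph{$v$-noetherian} if ascending chains of divisorial ideals stabilize.

By~\cite[Definition~4.1]{GZ20}, $M$ is \emph{Krull} if and only if it has a \emph{divisor theory}. This is a homomorphism $\partial\colon M\to\nn_0^{(P)}$, which we always extend to $\gp(M)$, such that
\begin{equation}\label{eq:saturation}
    M=\{x\in\gp(M):\partial(x)\ge 0\}
\end{equation}
and each vector of $\nn_0^{(P)}$ is the coordinatewise minimum of finitely many vectors in $\partial(M)$. Any homomorphism to $\nn_0^{(P)}$ satisfying~\eqref{eq:saturation} already makes $M$ Krull. If $M$ is reduced then $\partial$ is injective on $\gp(M)$. We denote the coordinates of $\partial$ by $\partial_\rho$ for $\rho\in P$.

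A \emph{transfer homomorphism} from $M$ to a reduced monoid $B$ is a surjective homomorphism $\theta$ such that $\theta^{-1}(1)=M^\times$ and every equality $\theta(x)=\beta\gamma$ in $B$ lifts to an equality $x=yz$ in $M$ with $\theta(y)=\beta$ and $\theta(z)=\gamma$. Such a map preserves and reflects atoms. The monoid $M$ is \emph{transfer Krull} if it has a transfer homomorphism to a reduced Krull monoid.

The \emph{$\omega$-primality} $\omega_M(a)$ of $a\in M$ is the least $n\in\nn_0\cup\{\infty\}$ such that every finite product divisible by $a$ has a subproduct of at most $n$ factors divisible by $a$. Every $v$-noetherian monoid, and so every Krull monoid, is $\omega$-finite~\cite[Theorem~4.2]{GH08}. We will use the standard inequality
\begin{equation}\label{eq:subadditive}
    \omega_M(ab)\le\omega_M(a)+\omega_M(b).
\end{equation}
To verify it, take a product divisible by $ab$ and select at most $\omega_M(a)$ factors with product $ac$ for some $c\in M$. Then $b$ divides the product of $c$ and the remaining factors, and at most $\omega_M(b)$ of the latter are needed.

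\subsection{Semirings and positive polynomials}

A \emph{semidomain} is a subsemiring of a field containing $0$ and $1$. It is \emph{additively reduced} if its additive monoid is reduced, in which case the field has characteristic zero. For a semidomain $S$, the Grothendieck group of $(S,+)$ is the ring $S-S$. The symbol $\omega$ without a subscript refers to $S^\bullet$. Set
\[
    \pos\coloneqq\{g\in\zz[x]:g(t)>0\text{ for every }t\in\rr_{\ge 0}\}.
\]
This set is closed under multiplication. The following is the binary case of a theorem of P\'olya, after a rescaling of the variables.

\begin{theorem}[P\'olya~\cite{Po28}]\label{thm:polya}
Let $G\in\rr[X,Y]$ be a homogeneous polynomial that is positive on $\rr_{\ge 0}^2\setminus\{0\}$, and let $\alpha,\beta>0$. Then $(\alpha X+\beta Y)^mG$ has nonnegative coefficients for all sufficiently large $m\in\nn$.
\end{theorem}

If $g\in\pos$ has degree $d$ then its leading coefficient is positive, so the theorem applies to $X^dg(Y/X)$. Hence, for each $N\in\nn$,
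\begin{equation}\label{eq:polya}
    (N+x)^mg(x)\in\nn_0[x]\quad\text{for all sufficiently large }m\in\nn.
\end{equation}
These polynomials have positive constant terms, and so they map an additively reduced semidomain $S$ into $S^\bullet$.

\section{The infinite \texorpdfstring{$\omega$}{omega}-primality}
\label{sec:omega}

Both halves of the Main Theorem lead to the same additive obstruction, which involves only two quadratic polynomials.

\begin{prop}\label{prop:obstruction}
For each $s\in\rr_{>0}\setminus\nn$, there exist $g,h\in\pos$ with the following property. If $c>0$ and $M$ is a submonoid of $(\rr_{\ge 0},+)$ containing $cg(s)^n$ and $ch(s)^n$ for every $n\in\nn_0$, then $\omega_M(c)=\infty$.
\end{prop}

\begin{proof}
Set $y\coloneqq x-\lfloor s\rfloor$, and let
\[
    g\coloneqq y^2+(1-y)^2\quad\text{and}\quad h\coloneqq 3g-1.
\]
Both polynomials are at least $1/2$ on $\rr$, so they belong to $\pos$. Since $0<y(s)<1$, the number $u\coloneqq g(s)$ lies in $(0,1)$. For every $n\in\nn$,
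\[
    3^n\cdot cu^n=c(1+h(s))^n=c+\sum_{i=1}^n\binom ni ch(s)^i.
\]
Thus $c$ divides, in $M$, the sum of $3^n$ copies of $cu^n$. If $c$ divides a sum of $k$ of these copies then $kcu^n\ge c$ because $M\subseteq\rr_{\ge 0}$. Therefore $\omega_M(c)\ge u^{-n}$ for every $n\in\nn$.
\end{proof}

\section{Krull additive monoids}
\label{sec:additive}

The exponent in~\eqref{eq:polya} depends on $N$. We show that, after evaluation at $s$, finiteness of $\omega(1+s)$ provides an exponent that works for every $N$. We can then let $N$ tend to infinity, a step also used in~\cite[Lemma~5.2]{BGKP26} and~\cite[Section~3]{GGP26}.

\begin{prop}\label{prop:additive}
Let $S$ be an additively reduced semidomain, and let $M\supseteq S$ be a Krull submonoid of the additive group of the ambient field. If $s\in S$ satisfies $\omega(1+s)<\infty$ then $g(s)\in M$ for every $g\in\pos$.
\end{prop}

\begin{proof}
Set $w\coloneqq g(s)$. By~\eqref{eq:polya}, there is a power $q$ of $1+s$ such that $b\coloneqq qw$ belongs to $S^\bullet$. By~\eqref{eq:subadditive}, $n\coloneqq\omega(q)$ is finite.

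Fix $N\in\nn$ and set $r\coloneqq N+s$. Again by~\eqref{eq:polya}, we have $wr^m\in S^\bullet$ for some $m\in\nn$. In other words, $q$ divides the product $br^m$ of the $m+1$ factors $b,r,\dots,r$. So $q$ divides a subproduct with at most $n$ factors, and every such subproduct divides $br^n$. It follows that
\[
    w(N+s)^n=br^n/q\in S\quad\text{for every }N\in\nn.
\]
Let $\partial\colon M\to\nn_0^{(P)}$ be a divisor theory, and note that $\gp(M)$ contains the ring $S-S$. For each $\rho\in P$ and $N\in\nn$,
\[
    0\le\partial_\rho\big(w(N+s)^n\big)=\sum_{i=0}^n\binom ni N^{n-i}\,\partial_\rho(ws^i).
\]
The coefficient $\partial_\rho(w)$ of $N^n$ must therefore be nonnegative. Hence $w\in M$ by~\eqref{eq:saturation}.
\end{proof}

\begin{theorem}\label{thm:additive}
Let $S$ be a positive semiring contained in a Krull submonoid $M$ of $(\rr_{\ge 0},+)$. Then $\omega(1+s)=\infty$ for every $s\in S\setminus\nn_0$.
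\end{theorem}

\begin{proof}
If $\omega(1+s)$ were finite then $M$ would contain the value at $s$ of every polynomial in $\pos$, by Proposition~\ref{prop:additive}. Proposition~\ref{prop:obstruction} would then give $\omega_M(1)=\infty$, although $M$ is Krull.
\end{proof}

When $(S,+)$ itself is Krull, no embedding into $\rr$ is needed. The next theorem strengthens the additively reduced case of~\cite[Corollary~5.4]{BGKP26}.

\begin{theorem}\label{thm:semidomain}
Let $S$ be an additively reduced semidomain such that $(S,+)$ is Krull. Then $\omega(1+s)=\infty$ for every $s\in S\setminus\nn_0$.
\end{theorem}

\begin{proof}
Take $s\in S$ with $\omega(1+s)<\infty$. Let $\partial$ be a divisor theory of $(S,+)$, and set $D\coloneqq\supp(\partial(1))$, a nonempty finite set. By Proposition~\ref{prop:additive}, we have $(s-m)^2+1\in S$ for every $m\in\nn$. For $\rho\notin D$, this yields $\partial_\rho(s^2)\ge 2m\,\partial_\rho(s)$ for every $m$, and so $\partial_\rho(s)=0$. Thus $s$ belongs to
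\[
    F\coloneqq\{x\in S-S:\supp(\partial(x))\subseteq D\}=\{x\in S-S:n\pm x\in S\text{ for some }n\in\nn\}.
\]
As $\partial$ is injective, $F$ is a finitely generated abelian group. It is also a ring. Indeed, if $n\pm x$ and $n'\pm x'$ lie in $S$ then so do
\[
    2nn'\pm 2xx'=(n+x)(n'\pm x')+(n-x)(n'\mp x'),
\]
whence $2xx'\in F$ and therefore $xx'\in F$. In particular, the elements of $F$ are integral over $\zz$.

Choose $\rho\in D$ minimizing $\partial_\rho(s)/\partial_\rho(1)$, and write this minimum as $a/b$ with $a\in\nn_0$ and $b\in\nn$. Then $y\coloneqq bs-a$ belongs to $S\cap F$ and $\partial_\rho(y)=0$. Suppose that $y\ne 0$. By integrality, $yz=k$ for some $z\in F$ and $k\in\nn$. Taking $n\in\nn$ with $n-z\in S$, we obtain $ny-k=y(n-z)\in S$. This is impossible because $\partial_\rho(ny-k)=-k\,\partial_\rho(1)<0$. Hence $s=a/b$, and integrality gives $s\in\nn_0$.
\end{proof}

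\section{Krull multiplicative monoids}
\label{sec:multiplicative}

We now exchange the roles of the two monoids. The first step is to see that multiplicative divisor coordinates behave like valuations with respect to addition. For rings, this is the idea behind Krause's theorem that a domain with Krull multiplicative monoid is a Krull domain~\cite{Kr89}. Observe that $\gp(T^\bullet)$ is closed under addition for every positive semiring $T$.

\begin{lemma}\label{lem:ultrametric}
Let $T$ be a positive semiring such that $T^\bullet$ is Krull, and let $v=\partial_\rho$ be a coordinate of a divisor theory $\partial$ of $T^\bullet$. Then $v(a+b)\ge\min\{v(a),v(b)\}$ for all $a,b\in\gp(T^\bullet)$.
\end{lemma}

\begin{proof}
After clearing denominators, we may assume that $a,b\in T^\bullet$ and $v(a)\le v(b)$. Replace the $\rho$-coordinate of $\partial(a)$ by $0$. The resulting vector is a minimum of vectors in $\partial(T^\bullet)$, so there exists $c\in T^\bullet$ with $v(c)=0$ and $\partial_\tau(c)\ge\partial_\tau(a)$ for all $\tau\ne\rho$. Then $\partial(cb)\ge\partial(a)$, and so $cb/a\in T^\bullet$. Hence $c(a+b)/a=c+cb/a\in T^\bullet$, which implies that $v(a+b)\ge v(a)$.
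\end{proof}

Without subtraction, it is not immediate that $v$ vanishes at one of any two coprime integers. The following substitute, proved in the spirit of Ostrowski's theorem, will be enough.

\begin{lemma}\label{lem:ostrowski}
Let $v\colon\nn\to\nn_0$ satisfy $v(mn)=v(m)+v(n)$ and $v(m+n)\ge\min\{v(m),v(n)\}$ for all $m,n\in\nn$. Then $v$ vanishes at some prime number.
\end{lemma}

\begin{proof}
Suppose otherwise, and set $\gamma\coloneqq\inf_{n\ge 2}v(n)/\log n$. The equality $v(p)=\gamma\log p$ holds for at most one prime, since two such primes $p$ and $q$ would satisfy $p^{v(q)}=q^{v(p)}$. So there are distinct primes $p,q$ and $\delta>0$ such that $v(p)\ge(\gamma+\delta)\log p$ and $v(q)\ge(\gamma+\delta)\log q$.

For $n\ge 8$, let $a$ and $b$ be the largest powers of $p$ and $q$, respectively, not exceeding $n^{1/3}$. Since $ab\le n/2$, the interval $[n/4,3n/4]$ contains an integer $n_1$ with $n_1\equiv 0\pmod a$ and $n_1\equiv n\pmod b$. Then
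\[
    v(n_1)=v(a)+v(n_1/a)\ge\gamma\log n_1+\delta\log a\ge(\gamma+\delta/3)\log n-C,
\]
where $C\coloneqq\gamma\log 4+\delta\log(pq)$. The integer $n-n_1$ lies in the same interval and is divisible by $b$, so it satisfies the same bound. Hence $v(n)\ge(\gamma+\delta/3)\log n-C$ for all $n\ge 8$. Applying this to the powers of a fixed $n\ge 2$, we obtain $v(n)\ge(\gamma+\delta/3)\log n$. This contradicts the definition of $\gamma$.
\end{proof}

\begin{theorem}\label{thm:positivstellensatz}
Let $T$ be a positive semiring such that $T^\bullet$ is Krull. Then $g(s)\in T$ for all $g\in\pos$ and $s\in T$.
\end{theorem}

\begin{proof}
By~\eqref{eq:polya}, $g(s)\in\gp(T^\bullet)$. In view of~\eqref{eq:saturation}, it suffices to show that $v(g(s))\ge 0$ for each coordinate $v$ of a divisor theory of $T^\bullet$. Let $d$ be the degree of $g$, and set $G(X,Y)\coloneqq X^dg(Y/X)$. Because $v$ takes nonnegative integer values on $T^\bullet$, the minimum
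\[
    \mu\coloneqq\min\{v(a+bs):a,b\in\nn\}
\]
exists. Choose a linear form $\ell(X,Y)$ with coefficients in $\nn$ such that $v(\ell(1,s))=\mu$. By Lemmas~\ref{lem:ultrametric} and~\ref{lem:ostrowski}, there is a prime $q$ with $v(q)=0$. Thus $v$ is nonnegative on the positive elements of $\zz[1/q]$.

For $j\in\nn$, set $A\coloneqq q^j+1$ and $B\coloneqq q^{2j}-q^j+1$, and consider the linear forms
\[
    U\coloneqq AX+Y\quad\text{and}\quad V\coloneqq X+BY.
\]
Since $AB-1=q^{3j}$, both $X$ and $Y$ are linear combinations of $U$ and $V$ over $\zz[1/q]$. The cone in $\rr^2$ defined by $U\ge 0$ and $V\ge 0$ is generated by $(1,-1/B)$ and $(-1/A,1)$. As $j\to\infty$, the segment joining these two points tends to the segment joining $(1,0)$ and $(0,1)$, on which $G$ and $\ell$ are positive. We can therefore fix $j$ such that $G$ and $\ell$ are positive at every nonzero point of the cone. In particular, $\ell=\alpha U+\beta V$ with $\alpha,\beta>0$. Theorem~\ref{thm:polya}, applied in the variables $U$ and $V$, provides $m\in\nn$ such that
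\[
    \ell^mG=\sum_{i=0}^{m+d}c_iU^iV^{m+d-i}
\]
with nonnegative coefficients $c_i\in\zz[1/q]$.

Now evaluate this identity at $(1,s)$. The values $A+s$ and $1+Bs$ of $U$ and $V$ have $v$-value at least $\mu$, and so each nonzero term on the right has $v$-value at least $(m+d)\mu$. By Lemma~\ref{lem:ultrametric},
\[
    m\mu+v(g(s))\ge(m+d)\mu.
\]
Hence $v(g(s))\ge d\mu\ge 0$.
\end{proof}

\begin{theorem}\label{thm:multiplicative}
Let $S\ne\nn_0$ be a positive semiring such that $S^\bullet$ has a Krull complete integral closure. Then there exists $c\in S^\bullet$ such that $\omega_M(c)=\infty$ for every submonoid $M$ of $(\rr_{\ge 0},+)$ containing $S$. If $S^\bullet$ is Krull then every $c\in S^\bullet$ has this property.
\end{theorem}

\begin{proof}
Set $T\coloneqq\widehat{S^\bullet}\cup\{0\}$. For any $y,z\in T^\bullet$, multiplying the two elements given by the definition of $\widehat{S^\bullet}$ produces $c\in S^\bullet$ such that $cy^iz^j\in S$ for all $i,j\in\nn_0$. Then $c(y+z)^n\in S$ for every $n\in\nn_0$, and so $y+z\in T$. Thus $T$ is a positive semiring with Krull multiplicative monoid.

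Take $s\in S\setminus\nn_0$, and let $g,h\in\pos$ be as in Proposition~\ref{prop:obstruction}. By Theorem~\ref{thm:positivstellensatz}, both $g(s)$ and $h(s)$ belong to $T^\bullet$. Hence some $c\in S^\bullet$ satisfies $cg(s)^n\in S$ and $ch(s)^n\in S$ for all $n\in\nn_0$, and any $c$ will do if $T=S$. Proposition~\ref{prop:obstruction} completes the proof.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $M$ be the complete integral closure of $(S,+)$. If $c+nx\ge 0$ for every $n\in\nn_0$ then $x\ge 0$, and so $M\subseteq\rr_{\ge 0}$. Suppose that $S\ne\nn_0$. If $M$ is Krull then $S^\bullet$ is not $\omega$-finite, by Theorem~\ref{thm:additive}. If $\widehat{S^\bullet}$ is Krull then, by Theorem~\ref{thm:multiplicative}, neither $(S,+)$ nor $M$ is $\omega$-finite; in particular, $M$ is not Krull. These two implications exclude all the cases in the statement.
\end{proof}

\begin{corollary}\label{cor:mori}
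Let $S$ be a positive semiring whose two monoids are $v$-noetherian. If one of them is completely integrally closed or, more generally, has nonempty conductor to its complete integral closure, then $S=\nn_0$.
\end{corollary}

\begin{proof}
If $M$ is $v$-noetherian and $c\widehat M\subseteq M$ for some $c\in M$ then $\widehat M$ is Krull~\cite[Theorem~2.3.5]{GHK06}. So the Main Theorem applies.
\end{proof}

The Main Theorem also covers the length-factorial positive semirings of~\cite{GGP26}. Indeed, the relations among the atoms of a reduced length-factorial monoid form a group that embeds in $\zz$ via length, and so they involve only finitely many atoms. Such a monoid is thus the product of a free monoid and a finitely generated one, and the latter has a Krull complete integral closure~\cite[Theorem~2.7.13]{GHK06}.

In contrast to Theorem~\ref{thm:semidomain}, positivity is essential in Theorem~\ref{thm:multiplicative}.

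\begin{example}
The semidomain $S=\{0\}\cup\{f\in\zz[x]:f(0)\ge 1\}$ is additively reduced, and $S^\bullet$ is free on the primes of $\zz[x]$ with positive constant term. Each $f\in S$ additively divides every sum of $f(0)+1$ nonzero elements of $S$, and so $(S,+)$ is $\omega$-finite.
\end{example}

\section{Algebraic elements}
\label{sec:algebraic}

By~\cite[Proposition~6.2]{BGKP26}, there is a positive semiring $S\ne\nn_0$ such that $(S,+)$ is transfer Krull and $S^\bullet$ is Krull. It was asked there whether a semiring with these properties can contain an algebraic number outside $\nn_0$. Theorem~\ref{thm:positivstellensatz} allows us to rule this out.

\begin{theorem}\label{thm:algebraic}
Let $S$ be a positive semiring such that $(S,+)$ is transfer Krull and $S^\bullet$ is Krull. Then every algebraic element of $S$ belongs to $\nn_0$.
\end{theorem}

\begin{proof}
By~\cite[Proposition~6.1]{BGKP26}, the additive hypothesis implies that $1$ is an additive atom and that $S\cap\qq=\nn_0$. Suppose that $a\in S$ is an irrational root of an irreducible polynomial $p\in\zz[x]$. The ring $\zz[a]$ contains an order of the real field $\qq(a)$, so it has a unit $\eta$ of infinite order by Dirichlet's unit theorem. Given $n\in\zz$, write $\eta^n=f(a)$ with $f\in\zz[x]$. Since $f(a)\ne 0$, the polynomials $f$ and $p$ have no common root, and so $f^2+p^2\in\pos$. By Theorem~\ref{thm:positivstellensatz}, $\eta^{2n}\in S$. Thus $\varepsilon\coloneqq\eta^2$ is a unit of $S^\bullet$. Multiplication by $\varepsilon$ is an automorphism of $(S,+)$, so every power of $\varepsilon$ is an additive atom.

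Compose a transfer homomorphism from $(S,+)$ to a reduced Krull monoid with a divisor theory, and extend the result to a homomorphism $\varphi\colon S-S\to\zz^{(P)}$. The vectors $\varphi(\varepsilon^n)$ are divisor vectors of atoms, so they are nonzero and any two distinct ones are incomparable. They are supported on a common finite set because the group $\zz[\varepsilon]$ is finitely generated. By Dickson's lemma, only finitely many such vectors occur. Hence, if $e$ is the degree of $\varepsilon$, there exist $i<j$ in $\nn$ such that $\varphi(\varepsilon^{i+k})=\varphi(\varepsilon^{j+k})$ for $0\le k<e$. So $\varphi$ vanishes on the nonzero ideal $(\varepsilon^i-\varepsilon^j)\zz[\varepsilon]$. This ideal contains a positive integer, which forces $\varphi(1)=0$, a contradiction.
\end{proof}

Theorem~\ref{thm:additive} removes root closedness from the hypotheses of~\cite{BGKP26}. If we keep root closedness and remove $\omega$-finiteness instead then exceptions appear, such as $\nn_0[\sqrt2]$ (see~\cite[Example~6.3]{BGKP26}). To find all of them, we use the cone constructed in~\cite{BGKP26}.

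Let $S$ be a positive semiring with $(S,+)$ Krull, let $a\in S$ be irrational and algebraic, and set $K\coloneqq\qq(a)$. Identify $K\otimes_\qq\rr$ with a product of copies of $\rr$ and $\mathbb C$ by means of embeddings $\sigma_0,\dots,\sigma_{r-1}$ of $K$, where $\sigma_0$ is the inclusion. Set
\[
    D\coloneqq\{x\in K\otimes_\qq\rr:|\sigma_i(x)|\le\sigma_0(x)\text{ for all }i\}.
\]
The proof of~\cite[Theorem~4.1]{BGKP26}, up to and including its Claim~3, uses no multiplicative hypothesis and establishes the following.

\begin{lemma}[\cite{BGKP26}]\label{lem:cone}
The ring $L\coloneqq(S\cap K)-(S\cap K)$ is an order in $K$, and $S\cap K=C\cap L$ for a rational polyhedral cone $C\subseteq D$ having $e_0\coloneqq(1,0,\dots,0)$ in its interior.
\end{lemma}

\begin{theorem}\label{thm:root-closed}
For a positive semiring $S\ne\nn_0$, the following conditions are equivalent.
\begin{enumerate}
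    \item[(a)] $(S,+)$ is Krull and $S^\bullet$ is root-closed.
    \item[(b)] $S=\{\alpha+\beta\sqrt m\in L:\alpha,\beta\in\qq_{\ge 0}\}$ for a squarefree integer $m>1$, where either $L$ is the ring of integers $\oo$ of $\qq(\sqrt m)$, or $m\equiv 1\pmod 8$ and $L=\zz[\sqrt m]$.
\end{enumerate}
If $L=\oo$ in~\textup{(b)} then $S^\bullet$ is completely integrally closed.
\end{theorem}

\begin{proof}
(a) $\Rightarrow$ (b): Condition~(a) implies that every element of $S$ is algebraic~\cite[Theorem~5.3]{BGKP26} and that $S\cap\qq=\nn_0$~\cite[Lemma~2.1]{BGKP26}. Take $a\in S\setminus\nn_0$ and apply Lemma~\ref{lem:cone}. If $x\in L$ is interior to $D$ then $x^n/\sigma_0(x)^n\to e_0$, and so $x^n\in S^\bullet$ for all large $n$. Hence $x\in\gp(S^\bullet)$, and root closedness gives $x\in S$. The rays through such points $x$ are dense in $D$, so $C=D$.

Since $D$ is polyhedral, $K$ has no nonreal embedding. Since $D$ is rational, its facet $\sigma_0=\sigma_1$ spans a rational hyperplane. So the subfield $\{y\in K:\sigma_0(y)=\sigma_1(y)\}$ has degree $[K:\qq]-1$, which forces $[K:\qq]=2$. For any $b\in S$, some $a+nb\in S$ with $n\in\nn$ generates $\qq(a,b)$, and this field is then quadratic as well. Therefore $S\subseteq K$. Writing $K=\qq(\sqrt m)$, we see that $S=D\cap L$ has the shape described in~(b).

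It remains to determine $L=\zz+f\oo$, where $f\in\nn$. Each unit of $\oo/f\oo$ has a nonzero representative $x\in\oo\cap D$, obtained by adding a large multiple of $f(1+\sqrt m)$ to any representative. Then $fx\in S^\bullet$, so $x\in\gp(S^\bullet)$. Moreover, $x^n\equiv 1\pmod{f\oo}$ for some $n\in\nn$, so $x^n\in S$. Thus $x\in S\subseteq L$, and we conclude that $(\oo/f\oo)^\times=(\zz/f\zz)^\times$. In general, the index of the second group in the first is $\prod_{p^k\parallel f}p^{k-1}(p-\chi(p))$, where $\chi(p)$ is $1$, $-1$, or $0$ according as $p$ is split, inert, or ramified in $K$. Hence either $f=1$, or $f=2$ and $2$ splits. In the latter case $m\equiv 1\pmod 8$ and $L=\zz[\sqrt m]$.

(b) $\Rightarrow$ (a): The map $\alpha+\beta\sqrt m\mapsto(2\alpha,2\beta)\in\nn_0^2$ satisfies~\eqref{eq:saturation}, so $(S,+)$ is Krull. Note that $S=\{x\in L:|\bar x|\le x\}$, where $\bar x$ is the conjugate of $x$. If $x$ lies in the complete integral closure of $S^\bullet$ then $x\in\oo$ because $\oo$ is completely integrally closed, and $|\bar x|\le x$ because the sequence $(|\bar x|/x)^n$ is bounded. This settles the case $L=\oo$. In the other case, suppose that $x\in\gp(S^\bullet)$ and $x^n\in S$ for some $n\in\nn$. Again $x\in\oo$ and $|\bar x|\le x$. Since $\oo/2\oo\cong\mathbb F_2\times\mathbb F_2$, we have $x\equiv x^n\pmod{2\oo}$, and so $x\in L$.
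\end{proof}

\section{The scope of the hypotheses}
\label{sec:hypotheses}

We finish with two constructions. The first shows that the Main Theorem fails without the hypothesis on a complete integral closure. The second shows that $\omega$-finiteness cannot be traded for the transfer Krull property.

\subsection{The \texorpdfstring{$v$}{v}-noetherian property}

We use the following criterion.

\begin{lemma}\label{lem:mori}
Let $M$ be a monoid. Suppose that for each $a\in M$ there is a finite set $F\subseteq M$ such that $a$ divides $xy$ for all $x,y\in M\setminus F$. Then $M$ is $v$-noetherian.
\end{lemma}

\begin{proof}
Fix $a\in M$. If $a\in zM$ with $z\in\gp(M)$ then $z=a/x$ for some $x\in M$, and $M\cap zM$ is the set $Y_x\coloneqq\{y\in M:xy\in aM\}$. There are only finitely many sets $Y_x$, because $Y_x\supseteq M\setminus F$ whenever $x\notin F$. Hence $a$ lies in only finitely many divisorial ideals.
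\end{proof}

\begin{prop}\label{prop:bi-mori}
For $x\in\qq$, let $\kappa(x)$ be the least $k\in\nn$ such that $k!\,x\in\zz$. Then
\[
    S\coloneqq\{0\}\cup\{x\in\qq:x\ge\kappa(x)\}
\]
is a positive semiring different from $\nn_0$, and both of its monoids are $v$-noetherian.
\end{prop}

\begin{proof}
We have $\kappa(x\pm y)\le\max\{\kappa(x),\kappa(y)\}$, and also $\kappa(xy)\le\kappa(x)+\kappa(y)$ because $j!\,k!$ divides $(j+k)!$. The first inequality shows that $S$ is closed under addition, and so under multiplication by elements of $\nn_0\subseteq S$. If $x,y\in S\setminus\nn_0$ then $\kappa(x),\kappa(y)\ge 2$, whence $xy\ge\kappa(x)\kappa(y)\ge\kappa(x)+\kappa(y)\ge\kappa(xy)$. Thus $S$ is a positive semiring, and $5/2\in S$.

For each $n\in\nn$, the set $S\cap[0,n]$ is contained in $\frac1{n!}\zz$ and is therefore finite. By Lemma~\ref{lem:mori}, it suffices to check that each $a\in S^\bullet$ divides, in the respective monoids, the sum and the product of any two sufficiently large elements $x,y\in S$. If $x,y\ge a+\kappa(a)$ then
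\[
    x+y-a\ge\max\{x,y\}+\kappa(a)\ge\kappa(x+y-a).
\]
If $x,y\ge\max\{3a,\kappa(1/a)\}$ then
\[
    xy/a\ge 3\max\{x,y\}\ge\kappa(x)+\kappa(y)+\kappa(1/a)\ge\kappa(xy/a).\qedhere
\]
\end{proof}

\subsection{The transfer Krull property}

To split an element $x$ of an integral domain, one can adjoin an indeterminate $t$ together with $x/t$. This device appears in constructions of Roitman~\cite{Ro93} and of Coykendall and Zafrullah~\cite{CZ04}. In a positive semiring it preserves additive freeness, and it is compatible with a prescribed homomorphism on the multiplicative monoid.

Fix a nontrivial countable reduced monoid $B$, written multiplicatively. Call $(S,\theta)$ a \emph{$B$-pair} if $S$ is a countable positive semiring with free additive monoid and $\theta\colon S^\bullet\to B$ is a homomorphism with $\theta^{-1}(1)=\{1\}$. A $B$-pair $(S',\theta')$ \emph{extends} $(S,\theta)$ if the additive basis of $S'$ contains that of $S$ and $\theta'$ restricts to $\theta$. The union of a sequence of successive extensions is a $B$-pair extending each of its terms.

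\begin{lemma}\label{lem:splitting}
Let $(S,\theta)$ be a $B$-pair, and let $\beta,\gamma\in B\setminus\{1\}$.
\begin{enumerate}
    \item[(1)] Some extension $(S',\theta')$ contains a transcendental number $t$ with $\theta'(t)=\beta$.
    \item[(2)] If $x\in S^\bullet$ and $\theta(x)=\beta\gamma$, then some extension $(S',\theta')$ contains elements $t$ and $t'$ with $tt'=x$, $\theta'(t)=\beta$, and $\theta'(t')=\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $t>0$ transcendental over the countable field generated by $S$. We prove~(2) first. Set $e_j\coloneqq t^j$ for $j\ge 0$ and $e_j\coloneqq(x/t)^{|j|}$ for $j<0$. Each product $e_ie_j$ equals $x^ke_{i+j}$ for some $k\in\nn_0$, so $S'\coloneqq\sum_{j\in\zz}Se_j$ is a countable positive semiring. The sum is direct by the choice of $t$. Hence $(S',+)$ is free on the elements $be_j$, where $j\in\zz$ and $b$ ranges over the additive basis of $S$.

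Each nonzero $f\in S'$ is uniquely a Laurent polynomial in $t$ with coefficients in $S$. If its highest term is $ct^n$ and its lowest exponent is $m$, set
\[
    \theta'(f)\coloneqq\theta(c)\beta^n\beta^{n-m}\in\gp(B).
\]
Highest terms multiply and lowest exponents add, so $\theta'$ is a homomorphism extending $\theta$. Writing $f=\sum_{j=m}^ns_je_j$ with $s_j\in S$, and using $\theta(x)=\beta\gamma$, we find that
\[
    \theta'(f)=
    \begin{cases}
        \theta(s_n)\,\beta^{n}\,\beta^{n-m} & \text{if } n\ge 0,\\
        \theta(s_n)\,\gamma^{|n|}\,\beta^{n-m} & \text{if } n<0.
    \end{cases}
\]
Thus $\theta'(f)\in B$. Because $B$ is reduced, $\theta'(f)=1$ only when $m=n=0$ and $s_0=1$. Finally, $\theta'(t)=\beta$ and $\theta'(x/t)=\gamma$. For~(1), use the same formula for $\theta'$ on $S'\coloneqq\sum_{j\ge 0}St^j$.
\end{proof}

\begin{theorem}\label{thm:realization}
For every nontrivial countable reduced monoid $B$, there exist a positive semiring $S\ne\nn_0$ with free additive monoid and a transfer homomorphism $\theta\colon S^\bullet\to B$. In particular, there is a positive semiring different from $\nn_0$ whose additive monoid is factorial and whose multiplicative monoid is half-factorial and transfer Krull.
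\end{theorem}

\begin{proof}
Let $S_0\coloneqq\nn_0$, and let $\theta_0$ send every prime number to a fixed element of $B\setminus\{1\}$. Suppose that the $B$-pair $(S_k,\theta_k)$ has been constructed. There are countably many elements $\beta\in B\setminus\{1\}$, and countably many triples $(x,\beta,\gamma)$ with $x\in S_k^\bullet$, $\beta,\gamma\in B\setminus\{1\}$, and $\theta_k(x)=\beta\gamma$. Apply Lemma~\ref{lem:splitting} to these one after another, and let $(S_{k+1},\theta_{k+1})$ be the union of the resulting extensions.

The union $(S,\theta)$ of all the pairs $(S_k,\theta_k)$ is a $B$-pair, and $S$ contains a transcendental number. The map $\theta$ is surjective. It sends units to $1$ because $B$ is reduced, so $\theta^{-1}(1)=\{1\}$ is the unit group of $S^\bullet$. An equality $\theta(x)=\beta\gamma$ lifts trivially if $\beta$ or $\gamma$ is $1$, and otherwise it lifts in $S_{k+1}$ as soon as $x\in S_k$. Hence $\theta$ is a transfer homomorphism.

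For the last assertion, take $B=(\nn_0,+)$. The atoms of $S^\bullet$ are then the elements with $\theta$-value $1$. So every $x\in S^\bullet$ factors into atoms, and all its factorizations have length $\theta(x)$.
\end{proof}

We can now justify the table in Section~\ref{sec:introduction}.

\begin{corollary}\label{cor:table}
Let each of $\mathsf A$ and $\mathsf M$ be one of the properties Krull, $v$-noetherian, completely integrally closed, and transfer Krull. Then $\nn_0$ is the only positive semiring whose additive monoid has $\mathsf A$ and whose multiplicative monoid has $\mathsf M$ if and only if one of the two properties is Krull and the other is Krull or $v$-noetherian.
\end{corollary}

\begin{proof}
The three positive cases follow from Corollary~\ref{cor:mori}. For the others, recall that a Krull monoid has all four properties. If $\mathsf A$ is complete integral closedness then $\qq_{\ge 0}$ is a counterexample, and if $\mathsf A$ is the transfer Krull property then~\cite[Proposition~6.2]{BGKP26} supplies one. If $\mathsf M$ is one of these two properties, we use Theorem~\ref{thm:root-closed} or Theorem~\ref{thm:realization}, respectively. The remaining case is Proposition~\ref{prop:bi-mori}.
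\end{proof}

The semirings in Theorem~\ref{thm:realization} are built from infinitely many algebraically independent numbers. Our methods do not settle the following restricted form of~\cite[Question~6.6]{BGKP26}.

\begin{question}
Is $\nn_0$ the only finitely generated positive semiring whose additive monoid is Krull and whose multiplicative monoid is transfer Krull?
\end{question}

\begin{thebibliography}{99}

\bibitem{BCG21} N. R. Baeth, S. T. Chapman, and F. Gotti, \emph{Bi-atomic classes of positive semirings}, Semigroup Forum \textbf{103} (2021), 1--23.

\bibitem{BGKP26} A. Bilakanti, F. Gotti, A. Kandasamy, and H. Polo, \emph{On the bi-Krull property in positive semirings}, arXiv:2611.38692.

\bibitem{CZ04} J. Coykendall and M. Zafrullah, \emph{AP-domains and unique factorization}, J. Pure Appl. Algebra \textbf{189} (2004), 27--35.

\bibitem{GHK06} A. Geroldinger and F. Halter-Koch, \emph{Non-Unique Factorizations: Algebraic, Combinatorial and Analytic Theory}, Chapman \& Hall/CRC, Boca Raton, 2006.

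\bibitem{GH08} A. Geroldinger and W. Hassler, \emph{Local tameness of $v$-noetherian monoids}, J. Pure Appl. Algebra \textbf{212} (2008), 1509--1524.

\bibitem{GZ20} A. Geroldinger and Q. Zhong, \emph{Factorization theory in commutative monoids}, Semigroup Forum \textbf{100} (2020), 22--51.

\bibitem{GGP26} F. Gotti, O. Graia, and N. Panse, \emph{The Bi-LF Positive Conjecture holds}, arXiv:2610.40688.

\bibitem{oG26} O. Graia, \emph{The Bi-UF Positive Conjecture holds}, arXiv:2608.16950.

\bibitem{Kr89} U. Krause, \emph{On monoids of finite real character}, Proc. Amer. Math. Soc. \textbf{105} (1989), 546--554.

\bibitem{Po28} G. P\'olya, \emph{\"Uber positive Darstellung von Polynomen}, Vierteljschr. Naturforsch. Ges. Z\"urich \textbf{73} (1928), 141--145.

\bibitem{Ro93} M. Roitman, \emph{Polynomial extensions of atomic domains}, J. Pure Appl. Algebra \textbf{87} (1993), 187--199.

\end{thebibliography}

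\end{document}
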